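\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HC}{\textsc{Hamiltonian Cycle}}
\newcommand{\EDS}{\textsc{Edge Dominating Set}}
\newcommand{\MC}{\textsc{Max Cut}}
\newcommand{\CN}{\textsc{Chromatic Number}}

\title{Hamiltonian Cycle and Edge Dominating Set Beyond Clique-width:\\ A Dichotomy for All Cut Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\HC, \EDS, \MC, and \CN\ are the classical problems that are XP but W[1]-hard for clique-width. Bergougnoux, Chekan, and Kratsch [arXiv 2026] showed that the first two keep their complexity for multi-clique-width, whereas cuts forming anti-matchings make \MC\ harder. We determine for each of the four problems exactly which cut-based width parameters make it tractable.

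Our main result is that the first two problems remain tractable strictly beyond bounded clique-width. Given a decomposition tree none of whose cuts has a triangular submatrix of order $t+1$ with ones on the diagonal, we solve (\textsc{Directed}) \HC\ and \EDS\ in time $n^{t^{\cO(1)}}$. For example, both are polynomial on graphs of bounded clique-width with an arbitrary $K_{d,d}$-free set of forbidden edges.

As our second contribution we show that this is the limit. For every monotone subadditive measure of cuts, the two problems are polynomial at each fixed width if the measure is unbounded both on matching graphs and on half graphs, and they are NP-hard at some fixed width otherwise. For \MC\ and \CN\ the measure must in addition be unbounded on anti-matchings, so for them bounded clique-width is the limit.
\end{abstract}

\section{Introduction}

A width parameter measures how well a graph can be split recursively along simple cuts. The more cuts count as simple, the more graphs have small width and the fewer problems stay tractable. A basic aim of the area is to find, for a given problem, the most general parameter for which it is still slice-wise polynomial (XP), that is, polynomial-time solvable at every fixed width.

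Four problems have served as the standard test cases: \HC, \EDS, \MC, and \CN. They are fixed-parameter tractable for treewidth. For clique-width they are XP~\cite{Wanke,EGW,KR} and W[1]-hard~\cite{FGLS10,FGLS14}. Multi-clique-width~\cite{Furer,CK} and rank-width~\cite{OS} can be exponentially smaller than clique-width, but they are bounded on the same graph classes. The best-studied parameter that reaches further is mim-width~\cite{Vat}, and there \HC\ is NP-hard at constant width~\cite{BJ}. To our knowledge, no cut-based parameter more general than clique-width was known to make any of the four problems XP.

Recently, Bergougnoux, Chekan, and Kratsch~\cite{BCK} found that the problems react differently to the shape of cuts. They solve \HC\ and \EDS\ in time $n^{\cO(k)}$ for multi-clique-width $k$, and they rule out time $f(k)\cdot n^{2^{o(k)}}$ for \MC\ under the Exponential-Time Hypothesis.\footnote{A refutation of this hypothesis has since been announced; see~\cite{SH} for a discussion. None of our results uses it.} Their lower bound exploits that an anti-matching of size $m$ needs only $\cO(\log m)$ labels. This raises the question of which cuts are really responsible for the hardness of each problem.

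In this work, we answer this question. For the first two problems anti-matchings turn out to be harmless regardless of their size, and the right parameter is the following. A matching $x_1y_1,\dots,x_my_m$ in a bipartite graph $H$ is \emph{triangular} if $x_iy_j\notin E(H)$ whenever $i<j$. Let $\tau(H)$ be the largest size of a triangular matching. The \emph{triangular width} of a decomposition tree is the maximum of $\tau$ over its cuts (see Section~\ref{sec:prelim}).

\begin{theorem}\label{thm:hc}
Given a graph or digraph $G$ on $n$ vertices and a decomposition tree of $G$ of triangular width at most $t$, where $t\ge2$, we can decide in time $n^{t^{\cO(1)}}$ whether $G$ has a Hamiltonian cycle.
\end{theorem}

\begin{theorem}\label{thm:eds}
Given a graph $G$ on $n$ vertices and a decomposition tree of $G$ of triangular width at most $t$, where $t\ge2$, we can compute the minimum size of an edge dominating set of $G$ in time $n^{t^{\cO(1)}}$.
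\end{theorem}

Triangular width is at most rank-width and at most multi-clique-width, so the exponent must grow with $t$ unless $\mathrm{FPT}=\mathrm{W[1]}$. Unlike these parameters, it is bounded on classes of unbounded clique-width, the simplest being complements of cubic graphs. More generally, it stays bounded when many edges are deleted. This gives the following consequence, for which no decomposition needs to be supplied.

\begin{corollary}\label{cor:forbidden}
Fix $k$ and $d$. Given a graph $G$ of clique-width at most $k$ and a set $F\subseteq E(G)$, we can solve \HC\ and \EDS\ on $G-F$ in polynomial time, provided that $F$ contains no $K_{d,d}$, or that $F$ is the set of monochromatic edges of a vertex coloring with any number of colors.
\end{corollary}

Second, we show that Theorems~\ref{thm:hc} and~\ref{thm:eds} cannot be extended. A \emph{cut measure} is an isomorphism-invariant function $f$ from bipartite graphs to non-negative reals with two properties. It is monotone under taking induced subgraphs, and $f(H[X_1\cup X_2,Y])\le f(H[X_1,Y])+f(H[X_2,Y])$ holds for any partition $X_1\cup X_2$ of either side, $Y$ being the other side. Examples are the rank over any field, the biclique cover number, the sizes of a largest matching and of a largest induced matching, the function defining Boolean-width, and $\tau$. On vertices $x_1,\dots,x_m,y_1,\dots,y_m$, the \emph{matching graph}, the \emph{half graph}, and the \emph{anti-matching} consist of the edges $x_iy_j$ with $i=j$, with $i\ge j$, and with $i\ne j$, respectively.

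\begin{theorem}\label{thm:dich}
Let $f$ be a cut measure, and let every input graph be given with a decomposition tree.
\begin{enumerate}
\item If $f$ is unbounded on matching graphs and unbounded on half graphs, then \HC\ and \EDS\ are polynomial-time solvable at every fixed $f$-width. Otherwise, both are NP-hard at some fixed $f$-width.
\item If $f$ is unbounded on each of matching graphs, half graphs, and anti-matchings, then \MC\ and \CN\ are polynomial-time solvable at every fixed $f$-width. Otherwise, both are NP-hard at some fixed $f$-width.
\end{enumerate}
\end{theorem}

Thus, unless $\mathrm{P}=\mathrm{NP}$, there is a most general tractable cut measure for each problem, up to functional equivalence. It yields triangular width for the first two problems and clique-width for the other two. In particular, for triangular width the gap in the exponent found in~\cite{BCK} becomes a gap between P and NP-hardness.

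The algorithms for clique-width count path ends in each of boundedly many neighborhood classes. Under our assumption a cut may have $\Omega(n)$ classes, so these counts cannot be stored. We show instead that the edges of a solution crossing a cut can be rearranged into $t^{\cO(1)}$ pieces, each a single edge or a strong expander. An expander piece is described by its size and a vertex sample of size $t^{\cO(1)}$. Any other vertex sets that resemble the sample can take its place, and they can be found by linear programming.

\subparagraph*{Related work} Eiben et al.~\cite{EGHJK} organize width parameters by the bipartite patterns allowed in cuts, and they single out the three families above. Triangular width is functionally equivalent to their parameter for matching graphs and half graphs. Triangular matchings are the uniquely restricted matchings of Golumbic et al.~\cite{GHL}. Below clique-width, S{\ae}ther and Telle~\cite{ST} gave a parameter for which all four problems are fixed-parameter tractable. Above it, the closest hardness results are those for \HC\ at linear mim-width~26~\cite{BJ}, for \MC\ on interval graphs~\cite{ABMR}, and for \EDS\ on chordal graphs~\cite{Han}.

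We borrow several ideas. Representative sets and the Euler tour view of \HC\ come from Bergougnoux, Kant\'e, and Kwon~\cite{BKK}, and labeling each path end by its future use comes from~\cite{BCK}. Hamiltonicity of robust expanders is due to K\"uhn, Osthus, and Treglown~\cite{KOT}, and we need the quantitative version by Lo and Patel~\cite{LP}. Partitions into such expanders were used for dense regular graphs in~\cite{KLOS}. Lemma~\ref{lem:extract} adapts Mader's argument for highly connected subgraphs~\cite{Mader}. Guessing a sample and solving a linear program goes back to Arora, Karger, and Karpinski~\cite{AKK}. Lemma~\ref{lem:round} combines bitwise rounding~\cite{LSV} with rounding along cycles~\cite{GKPS}.

\subparagraph*{Organization of the paper} Section~\ref{sec:prelim} collects definitions and tools. Sections~\ref{sec:hc} and~\ref{sec:eds} contain the two algorithms. Section~\ref{sec:lb} gives the lower bounds and proves Theorem~\ref{thm:dich}.

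\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$. For disjoint vertex sets $A,B$ of a graph $G$, let $G[A,B]$ be the bipartite graph of edges between them. A \emph{decomposition tree} of $G$ is a rooted binary tree whose leaves are the vertices of $G$. For a node $x$, let $V_x$ be the set of leaves below $x$, and let $\overline{V_x}=V(G)\setminus V_x$. The \emph{cut} at $x$ is $G[V_x,\overline{V_x}]$. The \emph{$f$-width} of the tree is the maximum of $f$ over its cuts. The triangular width of a graph is the minimum $\tau$-width of its decomposition trees.

Our digraphs have no loops. For a digraph $G$ with vertex set $V$, every $v\in V$ has two \emph{ports}, a \emph{tail} $v^+$ and a \emph{head} $v^-$. The bipartite graph $\widehat G$ on $V^+\cup V^-$ has an edge $u^+v^-$ for every arc $uv$. Here a node $x$ has two cuts, $\widehat G[V_x^+,\overline{V_x}^-]$ and $\widehat G[\overline{V_x}^+,V_x^-]$. Replacing every edge of a graph by two opposite arcs preserves the width and, for $n\ge3$, Hamiltonicity.

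The value $\tau(H)$ is symmetric in the two sides, as one sees by reversing the order of the matching. It is at most the rank of the adjacency matrix over any field. It is also at most the number of bicliques needed to cover $E(H)$, because no biclique contains two edges of a triangular matching. In a multi-$k$-expression, the edges leaving a subexpression are covered by $k$ bicliques, one per label. This justifies the comparisons in the introduction.

Let $H$ have sides $X$ and $Y$. For a subset $Z$ of one side, let $Z^\perp$ be the set of vertices on the other side with no neighbor in $Z$. Sets of this form are called \emph{closed}. A \emph{trace} of a set family on $U$ is the intersection of one of its members with $U$.

\begin{lemma}\label{lem:closed}
Let $\tau(H)\le t$. Every closed set equals $Z^\perp$ for some $Z$ with $|Z|\le t$. The closed subsets of one side have at most $(|U|+1)^t$ traces on any set $U$.
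\end{lemma}
\begin{proof}
Take $Z$ inclusion-minimal for the given set $Z^\perp$. Then every $z\in Z$ has a neighbor adjacent to no other vertex of $Z$. These pairs form a triangular matching, so $|Z|\le t$.

For the second claim we may assume $U\subseteq X$. The traces on $U$ are the closed subsets of $U$ in $H[U,Y]$. In that graph, such a set $W$ equals $(W^\perp)^\perp$, and $W^\perp=W_0^\perp$ for some $W_0\subseteq U$ with $|W_0|\le t$. So $W_0$ determines $W$.
\end{proof}

In particular, all closed sets can be listed in time $|V(H)|^{\cO(t)}$. It is essential that the error in the next lemma does not depend on $|U|$.

\begin{lemma}\label{lem:round}
Let $\xi\in[0,1]^{U\times L}$ be a rational matrix with row sums $1$ and positive integer column sums $s_\ell$. For $\ell\in L$, let $\mathcal W_\ell$ be a family of subsets of $U$ with at most $(|U'|+1)^t$ traces on every $U'\subseteq U$. In time polynomial in the input size we can compute a $0/1$ matrix $\xi'$ that has the same row and column sums as $\xi$, agrees with $\xi$ on its integer entries, and satisfies
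\[
\Big|\sum_{a\in W}(\xi'_{a\ell}-\xi_{a\ell})\Big| = \cO\Big(\sqrt{s_\ell\, t\log(2s_\ell|L|)}\Big)\qquad\text{for all }\ell\in L,\ W\in\mathcal W_\ell .
\]
\end{lemma}
\begin{proof}
Let $h=\lceil\log_2|U|\rceil$. By integrality of flows, we can round every entry up or down to a multiple of $2^{-h}$ and keep all row and column sums. This causes an error of at most $1$.

For $j=h,\dots,1$ we now turn multiples of $2^{-j}$ into multiples of $2^{-j+1}$. The entries that are odd multiples of $2^{-j}$ form a bipartite graph on $U\cup L$. All its degrees are even, so we can split it into edge-disjoint cycles. Along each cycle we alternately add and subtract $2^{-j}$, choosing between the two ways independently and uniformly at random. This preserves all sums and keeps the entries in $[0,1]$.

Column $\ell$ has at most $m=2^js_\ell$ odd entries, and $\mathcal W_\ell$ has at most $(m+1)^t$ traces on their rows. A cycle changes at most two entries of the column, in opposite directions. So the sum over a trace changes by $2^{-j}$ times a sum of at most $m$ independent random signs. By Hoeffding's inequality, this sum of signs exceeds $\sqrt{2m\ln(4|L|(m+1)^t)}$ in absolute value with probability at most $1/(2|L|(m+1)^t)$. Hence the expected number of such violations over all columns and traces is at most $1/2$. The method of conditional expectations finds a choice with no violation, since the conditional probabilities are binomial sums.

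The error of step $j$ is $\cO\big(2^{-j/2}\sqrt{s_\ell\,t\,(j+\log(2s_\ell|L|))}\big)$. Summing over $j\ge1$ gives the claim.
\end{proof}

A digraph on $s$ vertices is a \emph{robust $(\nu,\theta)$-outexpander} if for every vertex set $S$ with $\theta s\le|S|\le(1-\theta)s$, at least $|S|+\nu s$ vertices have at least $\nu s$ in-neighbors in $S$.

\begin{theorem}[Theorem 1.3 in \cite{LP}]\label{thm:lp}
Let $4(\ln^2 s/s)^{1/13}<\nu\le\theta\le\gamma/16<1/16$. Every robust $(\nu,\theta)$-outexpander on $s$ vertices whose in- and out-degrees are all at least $\gamma s$ has a Hamiltonian cycle.
\end{theorem}

\section{Algorithm for Hamiltonian Cycle}\label{sec:hc}

In this section we prove Theorem~\ref{thm:hc} for a digraph $G$ with vertex set $V$ and $n\ge2$. Here and in Section~\ref{sec:eds} we use the constants
\[
\eta=\frac1{3t(t+1)},\qquad \delta=\frac\eta2,\qquad \eps=\frac\delta{12},\qquad s_0=t^C,\qquad r=3ts_0,
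\]
where the integer $C$ is a sufficiently large absolute constant. In particular, the error in Lemma~\ref{lem:round} is at most $\eps s_\ell$ whenever $s_\ell\ge s_0$ and $|L|\le 8r$.

\subsection{High-level overview}

A Hamiltonian cycle is a perfect matching of $\widehat G$ that links all vertices into one cycle. We relax it to a partition of the ports into \emph{junctions}. If a junction expands well, it can connect all paths passing through it, so only the connectivity between junctions matters (Section~\ref{sec:junctions}). The central step shows that the edges crossing a cut can be replaced by at most $r$ junctions without losing connectivity (Section~\ref{sec:structure}). Each of them has a short description, called a template (Section~\ref{sec:templates}). The dynamic program keeps one partial solution for each list of templates and each way of connecting them (Section~\ref{sec:dp}).

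\subsection{Junctions}\label{sec:junctions}

A \emph{junction} of a bipartite graph $H$ with sides $X,Y$ is a pair $J=(X_J,Y_J)$ with $X_J\subseteq X$, $Y_J\subseteq Y$, and $|X_J|=|Y_J|=s\ge1$. We call $s$ its \emph{size}. We identify a non-empty matching, and in particular an edge, with the junction formed by its endpoints.

For $0<\alpha\le1$, the junction is \emph{$\alpha$-robust} if $|W|+|Z|\le(1-\alpha)s$ holds for all non-empty $W\subseteq X_J$ and $Z\subseteq Y_J$ with no edge between them. In this case every vertex of $J$ has at least $\alpha s$ neighbors in $J$, and $J$ has a perfect matching by Hall's theorem.

The junction is \emph{flexible} if for every bijection $\pi\colon Y_J\to X_J$ there is a perfect matching $\mu\colon X_J\to Y_J$ in $H$ such that the permutation $\pi\circ\mu$ is a single cycle. Every edge is flexible.

\begin{lemma}\label{lem:flex}
If $\tau(H)\le t$, then every $(\delta/2)$-robust junction $J$ of size $s\ge s_0$ is flexible.
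\end{lemma}
\begin{proof}
Given $\pi$, let $D$ be the digraph on $X_J$ with an arc from $x$ to $\pi(y)$ for every edge $xy$ in $J$, omitting loops. We need a Hamiltonian cycle of $D$. Let $\gamma=\delta/4$, $\theta=\gamma/16$, and $\nu=\theta/(4t)$. These values satisfy the hypothesis of Theorem~\ref{thm:lp} as $s\ge s_0$. All in- and out-degrees of $D$ are at least $\delta s/2-1\ge\gamma s$.

Let $S\subseteq X_J$ with $\theta s\le|S|\le(1-\theta)s$. Let $Z$ be the set of vertices in $Y_J$ with fewer than $\nu s+1$ neighbors in $S$. For $y\in Y_J\setminus Z$, the vertex $\pi(y)$ has at least $\nu s$ in-neighbors in $S$. So it suffices to prove $|S|+|Z|\le(1-\nu)s$.

Take a maximum matching of $H[S,Z]$, say of size $m$. Repeatedly pick a remaining edge $xy$ of it and discard all its edges whose endpoint in $S$ is adjacent to $y$. In reverse order, the picked edges form a triangular matching. Hence $m\le t(\nu s+1)\le\theta s/2$. By K\H{o}nig's theorem, we can delete $m$ vertices from $S\cup Z$ so that no edge remains between the two sets. Some vertex of $S$ survives. If some vertex of $Z$ survives too, then robustness gives $|S|+|Z|\le(1-\delta/2)s+m$. Otherwise $|S|+|Z|\le(1-\theta)s+m$. Both bounds are at most $(1-\nu)s$.
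\end{proof}

A \emph{system} is a partition of all ports into junctions of $\widehat G$. Its \emph{quotient} is the directed multigraph with a node for every junction and, for every $v\in V$, an arc from the junction containing $v^-$ to the junction containing $v^+$. The in- and out-degree of a node both equal the size of the junction. A system is \emph{connected} if its quotient is weakly connected, in which case the quotient has an Euler tour. A \emph{solution} is a connected system of flexible junctions. The Hamiltonian cycles of $G$ are precisely the solutions all of whose junctions are edges.

\begin{lemma}\label{lem:realize}
In a connected system, any flexible junction $J$ can be replaced by the edges of one of its perfect matchings so that the system stays connected. Hence $G$ is Hamiltonian if and only if there is a solution.
\end{lemma}
\begin{proof}
Cut an Euler tour at all its visits to $J$. Each resulting trail leaves $J$ through some head $y$ and returns through some tail, which we call $\pi(y)$. Let $\mu$ be the matching that flexibility provides for $\pi$. Its edges join all these trails into one closed trail.
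\end{proof}

\subsection{Partitioning a matching into few junctions}\label{sec:structure}

\begin{lemma}\label{lem:extract}
If $\tau(H)\le t$, then every non-empty matching $M$ of $H$ contains a $\frac1{2t}$-robust matching of size at least $|M|/(2t)$.
\end{lemma}
\begin{proof}
Let $d=|M|/(2t)$. For $M'\subseteq M$, let $\tau(M')$ be the value of $\tau$ on the subgraph induced by the endpoints of $M'$. Choose a minimal non-empty $M'\subseteq M$ with $|M'|\ge(2\tau(M')-1)d$. It exists because $M$ qualifies, and $|M'|\ge d$.

Let $W$ and $Z$ be non-empty subsets of the two sides of $M'$ with no edge between them. Let $M_1$ and $M_2$ consist of the edges of $M'$ meeting $W$ and $Z$, respectively. These are disjoint non-empty subsets of $M'$. A triangular matching on the endpoints of $M_1$ followed by one on the endpoints of $M_2$ is again triangular, so $\tau(M_1)+\tau(M_2)\le\tau(M')$. By minimality,
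\[
|W|+|Z|=|M_1|+|M_2|<\big(2\tau(M_1)+2\tau(M_2)-2\big)d\le|M'|-d\le\Big(1-\frac1{2t}\Big)|M'| .\qedhere
\]
\end{proof}

Iterating this lemma splits a matching into $\cO(t\log n)$ robust junctions, which is too many for a polynomial-time algorithm. To remove the logarithm, we absorb small junctions into much larger ones. This changes which vertices are matched to each other.

\begin{lemma}\label{lem:structure}
Let $\tau(H)\le t$ and let $M$ be a matching of $H$. The endpoints of $M$ can be partitioned into at most $r$ junctions of $H$, each of which is an edge or is $\delta$-robust of size at least $s_0$.

Moreover, suppose that $H$ is an induced subgraph of $\widehat G$ and that the edges of $M$ are junctions of a connected system. Then the partition can be chosen so that substituting it for these edges gives a connected system.
\end{lemma}
\begin{proof}
If $H\subseteq\widehat G$, we let $X$ be the side of the tails. For a matching $C\subseteq M$, we say that a vertex \emph{sees} $C$ if it has at least $\eta|C|$ neighbors among the endpoints of $C$.

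We will construct disjoint matchings $C_1,C_2,\ldots\subseteq M$, called \emph{hubs}. For $i\ne j$ we write $i\to j$ if at least $\eta|C_i|$ vertices of $X_{C_i}$ see $C_j$. A \emph{route} for an edge $xy$, with $x\in X$ and $y\in Y$, is a sequence of distinct indices $i_0\to i_1\to\dots\to i_\ell$ with $\ell\ge0$ such that $x$ sees $C_{i_0}$ and $y$ sees $C_{i_\ell}$.

\smallskip\noindent\emph{Choosing the hubs.} Start with $Q=M$ and $F=\emptyset$. To \emph{extract} means to apply Lemma~\ref{lem:extract} to $Q$ and to remove the resulting matching from $Q$. As long as $|Q|\ge2ts_0$, perform the following round, for $j=1,2,\dots$.
\begin{enumerate}
\item Extract a matching and call it $C_j$.
\item While $|Q|\ge2ts_0$ and $|Q|>\eta|C_j|/8$, extract a further matching, called a \emph{filler}.
\item If $|Q|\ge2ts_0$, move from $Q$ to $F$ every edge that has a route within $[j]$, and fix such a route for it.
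\end{enumerate}
All hubs and fillers are $\frac1{2t}$-robust and have size at least $s_0$. Round $j$ starts with $|Q|\le2t|C_j|$, and every extraction shrinks $Q$ by a factor of at most $1-\frac1{2t}$. So a round creates at most $2t\ln(16t/\eta)+1$ fillers. An edge whose fixed route contains $i$ was moved to $F$ in round $i$ or later. It therefore belonged to $Q$ when step~3 of round $i$ was executed, and we get:
\begin{equation}\label{eq:load}
\text{at most $\eta|C_i|/8$ edges of $F$ have a fixed route containing $i$.}
\end{equation}

\begin{claim}
There are at most $t$ hubs.
\end{claim}
\noindent Suppose that $C_1,\dots,C_{t+1}$ exist. Pick edges $x_iy_i\in C_i$ independently and uniformly at random. For $i\ne j$, each of the following events has probability less than $\eta$:
\begin{itemize}
\item $x_iy_j$ is an edge, but $x_i$ does not see $C_j$;
\item $x_iy_j$ is an edge, but $y_j$ does not see $C_i$;
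\item $x_i$ sees $C_j$, but $i\to j$ fails.
\end{itemize}
Since $3\eta t(t+1)=1$, some choice avoids all these events. Consider the digraph on $[t+1]$ with an arc $(i,j)$ whenever $i\neq j$ and $x_iy_j$ is an edge. If it were acyclic, the $t+1$ chosen edges would form a triangular matching in a suitable order. So it has a cycle $j,i_0,\dots,i_\ell,j$, where we let $j$ be the largest index. Then $x_j$ sees $C_{i_0}$, we have $i_0\to\dots\to i_\ell$, and $y_j$ sees $C_{i_\ell}$. Thus $x_jy_j$ has a route within $[j-1]$ and left $Q$ before round $j$. This contradicts $x_jy_j\in C_j$ and proves the claim.

\smallskip\noindent\emph{Dissolving edges.} We turn every hub $C_i$ into a junction $J_i$ and every filler into a junction. The edges of $Q\cup F$ remain junctions of size one. To \emph{dissolve} an edge $xy\in F$ with route $i_0,\dots,i_\ell$, we do the following. We delete the junction $xy$, add $x$ to $J_{i_0}$, and add $y$ to $J_{i_\ell}$. Then, for each $h<\ell$, we move from $J_{i_h}$ to $J_{i_{h+1}}$ one vertex of $X_{C_{i_h}}$ that sees $C_{i_{h+1}}$ and has not been moved before. Afterwards every junction again has sides of equal size.

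By~\eqref{eq:load}, there are always at least $\frac78\eta|C_{i_h}|>t$ candidates for the moved vertex. So we can even avoid any $t$ prescribed vertices.

After any sequence of such steps, each $J_i$ is $\delta$-robust. To see this, let $c=|C_i|$ and $g=\eta c/8$. The junction $J_i$ has gained at most $g$ vertices on each side, all of which see $C_i$, and its size $s$ lies between $c$ and $c+g$. Let $W,Z$ be non-empty subsets of its two sides with no edge between them. If both contain endpoints of $C_i$, the robustness of $C_i$ gives $|W|+|Z|\le(1-\eta)c+2g$. Otherwise one of them, say $W$, consists of gained vertices. Then $|W|\le g$, and $|Z|\le(1-\eta)c+g$ because the vertices of $W$ see $C_i$. In both cases
\[
|W|+|Z|\le c-\tfrac34\eta c\le(1-\delta)s .
\]
If all but at most $t^3$ edges of $F$ are dissolved, the number of junctions is at most
\[
t\big(2t\ln(16t/\eta)+2\big)+2ts_0+t^3\le r.
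\]
Dissolving all of $F$ thus proves the first statement.

\smallskip\noindent\emph{Keeping the system connected.} Forming the junctions for hubs and fillers identifies nodes of the quotient, which keeps it connected. We show that as long as more than $t^3$ edges of $F$ remain, one or two of them can be dissolved without losing connectivity.

Dissolving moves ports only into the junctions $J_i$. A component of the new quotient that contains no $J_i$ would thus be a component of the old quotient, which is impossible. So it suffices to keep the junctions $J_i$ connected to each other.

Cut an Euler tour of the current quotient at all its visits to these junctions. Among the resulting trails, select at most $t-1$ that together connect all $J_i$. Each selected trail ends with a tail in some $J_i$, and we avoid moving these tails. Note that no head in any $J_i$ is ever moved.

If a remaining edge of $F$ lies on no selected trail, we dissolve it, and all selected trails stay intact. Otherwise, by the pigeonhole principle, some selected trail passes through two remaining edges of $F$ whose routes have the same first index $i$ and the same last index $i'$. We dissolve both. If this trail led from $J_a$ to $J_b$, it breaks into trails from $J_a$ to $J_i$, from $J_{i'}$ to $J_i$, and from $J_{i'}$ to $J_b$. So $J_a$ and $J_b$ stay connected, and the other selected trails stay intact.
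\end{proof}

\subsection{Templates}\label{sec:templates}

Let $H$ be a bipartite graph with sides $X,Y$ of size at most $n$ and with $\tau(H)\le t$. A \emph{template} of $H$ is one of the following.
\begin{itemize}
\item An edge $xy$. It has size $1$, and only $x$ and $y$ are \emph{admissible}.
\item A triple $(s,R_X,R_Y)$, where $s_0\le s\le n$ is the size and $R_X\subseteq X$, $R_Y\subseteq Y$ have $s_0$ elements each. For a subset $W$ of one side, let $\rho(W)=|W\cap(R_X\cup R_Y)|/s_0$. A vertex $v$ is \emph{admissible} if $\rho(\{v\}^\perp)\le1-\delta+\eps$.
\end{itemize}
A subset $U$ of one side \emph{fits} the template \emph{with error $\eps'$} if $|U|$ is the size of the template, all vertices of $U$ are admissible, and, in the case of a triple,
\begin{equation}\label{eq:fit}
|U\cap W|\le(\rho(W)+\eps')s\qquad\text{for every closed subset $W$ of this side.}
\end{equation}
There are $n^{\cO(s_0)}$ templates. The next lemma shows that the two sides of a junction can be exchanged independently of each other.

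\begin{lemma}\label{lem:template}
Let $J$ be an edge or a $\delta$-robust junction of size $s\ge s_0$. There is a template such that:
\begin{enumerate}
\item $X_J$ and $Y_J$ fit it with error $\eps$;
\item if $X'\subseteq X$ and $Y'\subseteq Y$ fit it with error $2\eps$, then $(X',Y')$ is an edge or a $(\delta/2)$-robust junction of size $s\geq s_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
An edge is its own template. Otherwise we choose $R_X\subseteq X_J$ of size $s_0$ such that $\rho(W)$ differs from $|W\cap X_J|/s$ by at most $\eps$ for all closed $W\subseteq X$. If $s=s_0$, take $R_X=X_J$. If $s>s_0$, apply Lemma~\ref{lem:round} to the matrix with a row $(s_0/s,\,1-s_0/s)$ for each vertex of $X_J$, using Lemma~\ref{lem:closed} to bound the traces, and let $R_X$ be given by the first column. We choose $R_Y\subseteq Y_J$ in the same way. Every vertex of $J$ has at least $\delta s$ neighbors in $J$ and is therefore admissible. This proves the first item.

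For the second item, let $W_0\subseteq X'$ and $Z_0\subseteq Y'$ be non-empty with no edge between them. The closed sets $Z=W_0^\perp\supseteq Z_0$ and $W=Z^\perp\supseteq W_0$ also have no edge between them. We claim that
\[
\rho(W)+\rho(Z)\le1-\delta+2\eps .
\]
If both terms are positive, then $W$ meets $X_J$ and $Z$ meets $Y_J$, and the claim follows from the robustness of $J$. If $\rho(W)=0$, it follows from $Z\subseteq\{x\}^\perp$ for an admissible vertex $x\in W_0$. The case $\rho(Z)=0$ is symmetric. Now~\eqref{eq:fit} gives $|W_0|+|Z_0|\le(1-\delta+6\eps)s=(1-\delta/2)s$.
\end{proof}

A \emph{demand} is a template of some graph $H$ as above, together with one side of $H$. An assignment of elements to demands \emph{has error $\eps'$} if, for each demand, the elements assigned to it form a subset of that side that fits the template with error $\eps'$.

\begin{lemma}\label{lem:assign}
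Let a set $U$ of at most $2n$ elements, a list of at most $8r$ demands, and an assignment of some elements to demands be given. In time $n^{\cO(t)}r^{\cO(1)}$ we can extend it to an assignment of all of $U$ with error $2\eps$, or correctly report that there is no extension with error $\eps$.
\end{lemma}
\begin{proof}
We use a variable $\xi_{a\ell}\in[0,1]$ for every element $a$ and demand $\ell$. Row sums must be $1$, and column sums must equal the sizes of the templates. We fix $\xi_{a\ell}=0$ unless $a$ is an admissible vertex on the side of $\ell$, and we fix $\xi_{a\ell}=1$ for the prescribed pairs. For every triple template and every closed subset $W$ of the relevant side, we require $\sum_{a\in W\cap U}\xi_{a\ell}\le(\rho(W)+\eps)s$.

By Lemma~\ref{lem:closed}, this linear program has size $n^{\cO(t)}r^{\cO(1)}$. An extension with error $\eps$ is a feasible point. Conversely, Lemma~\ref{lem:round} turns any feasible point into an extension with error $2\eps$.
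\end{proof}

\subsection{Dynamic programming}\label{sec:dp}

Let $A\subseteq V$. A \emph{partial solution} on $A$ is a set $P$ of disjoint flexible junctions that use only ports of vertices in $A$. The remaining ports of these vertices are \emph{free}. The \emph{blocks} of $P$ are the components of the graph on $A$ in which two vertices are adjacent if they have ports in a common junction of $P$. A system is connected if and only if it has a single block.

For a solution $\cS$, let $\cS[A]$ be the set of its junctions that use only ports of $A$. We say that $\cS$ \emph{respects} $A$ if every junction outside $\cS[A]\cup\cS[V\setminus A]$ is an edge. A family $\cF_x$ of partial solutions on $V_x$ is \emph{representative} if for every solution $\cS$ respecting $V_x$, there is a solution $\cS'$ respecting $V_x$ with
\[
\cS'[V_x]\in\cF_x\qquad\text{and}\qquad \cS'[\overline{V_x}]=\cS[\overline{V_x}] .
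\]
Note that the edges crossing the cut may change. For a leaf $x$, the family $\cF_x=\{\emptyset\}$ is representative because $G$ has no loops.

Now let $x$ have children $x_1,x_2$. Write $A_i=V_{x_i}$, $A=V_x$, and $B=\overline{V_x}$. Each of the graphs
\[
H_1=\widehat G[A_1^+,A_2^-],\quad H_2=\widehat G[A_2^+,A_1^-],\quad H_3=\widehat G[A^+,B^-],\quad H_4=\widehat G[B^+,A^-]
\]
is an induced subgraph of a cut and thus satisfies $\tau\le t$. A \emph{plan} is a list of at most $r$ templates for each of these graphs. The positions in the lists are called \emph{labels}. Labels of $H_1$ and $H_2$ are \emph{internal} and give two demands each, one per side. Labels of $H_3$ and $H_4$ are \emph{external} and give one demand each, for the side in $A$. An assignment $\lambda$ of the free ports of a partial solution $P$ to demands gives every free port a label. Let $\Pi(P,\lambda)$ be the finest partition of the labels in which any two labels occurring in a common block lie in the same class.

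We compute $\cF_x$ as follows. We try all $P_1\in\cF_{x_1}$ and $P_2\in\cF_{x_2}$, all plans, and all \emph{seeds}, that is, assignments of at most $8r$ free ports of $P_1\cup P_2$ to demands. For each choice we run the following steps, and we abandon the choice if one of them fails.
\begin{enumerate}
\item Use Lemma~\ref{lem:assign} to extend the seed to an assignment $\lambda'$ of all free ports of $P_1\cup P_2$ with error $2\eps$.
\item For every internal label, the ports carrying it form a junction. Check that it is an edge, or that it is $(\delta/2)$-robust of size at least $s_0$. Add these junctions to $P_1\cup P_2$ and call the result $P$.
\item If $x$ is the root, check that $P$ has a single block. Otherwise, check that every block of $P$ has a free port.
\item The \emph{key} of this outcome consists of the two external lists and the partition of the external labels obtained by restricting $\Pi(P_1\cup P_2,\lambda')$. Store $P$ and the labels of its free ports, unless an outcome with the same key is already stored.
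\end{enumerate}
Let $\cF_x$ be the family of stored sets $P$. They are partial solutions by Lemma~\ref{lem:flex}. Robustness in step~2 is tested by going through all pairs $(W,W^\perp)$ with $W$ closed. Observe that the partition in the key is exactly the one that the blocks of $P$ induce on the external labels.

\begin{lemma}\label{lem:dp}
If $\cF_{x_1}$ and $\cF_{x_2}$ are representative, then so is $\cF_x$. If $x$ is the root, then every member of $\cF_x$ is a solution.
\end{lemma}
\begin{proof}
At the root we have $B=\emptyset$, so there are no external labels and no free ports in $P$. Step~3 then implies the second statement.

Let $\cS$ be a solution respecting $A$. By Lemma~\ref{lem:realize}, we can replace all junctions of $\cS[A]$ by edges. The result respects $A_1$. We apply the representativity of $\cF_{x_1}$ and obtain a solution that respects $A_2$, to which we apply the representativity of $\cF_{x_2}$. This yields a solution consisting of $\cS[B]$, some $P_1\in\cF_{x_1}$, some $P_2\in\cF_{x_2}$, and edges of $H_1,\dots,H_4$.

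We apply Lemma~\ref{lem:structure} to these four matchings, one after the other. We obtain a connected system $\cS_0$ consisting of $\cS[B]$, $P_1$, $P_2$, and at most $r$ junctions in each $H_i$. The templates that Lemma~\ref{lem:template} provides for these junctions form a plan. Let $J_\ell$ be the junction with label $\ell$. The junctions $J_\ell$ define an assignment $\lambda$ of the free ports of $P_1\cup P_2$ with error $\eps$.

As there are at most $4r$ labels, the partition $\Pi(P_1\cup P_2,\lambda)$ is generated by fewer than $4r$ pairs of ports, each pair lying in a common block. Let the seed be the restriction of $\lambda$ to these ports, and consider the run of the algorithm for this choice. Step~1 succeeds, and thanks to the seed,
\begin{equation}\label{eq:coarse}
\text{every class of }\Pi(P_1\cup P_2,\lambda)\text{ is contained in a class of }\Pi(P_1\cup P_2,\lambda').
\end{equation}
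Step~2 succeeds by Lemma~\ref{lem:template}. Every block of $P_1\cup P_2$ is a proper subset of $V$ and hence has a free port, since $\cS_0$ is connected. So the blocks of $P$ correspond to the classes of $\Pi(P_1\cup P_2,\lambda')$.

If $x$ is the root, then $\Pi(P_1\cup P_2,\lambda)$ has one class. By~\eqref{eq:coarse}, step~3 succeeds. Then $\cF_x$ contains a solution, and we are done.

Otherwise, the connectivity of $\cS_0$ implies that every class of $\Pi(P_1\cup P_2,\lambda)$ contains an external label. By~\eqref{eq:coarse}, step~3 succeeds again. Let $P^*\in\cF_x$ be the partial solution stored under the resulting key. For every external label $\ell$, form a junction $J^*_\ell$ from the free ports of $P^*$ with label $\ell$ and the ports of $J_\ell$ in $B$. It is flexible by Lemmas~\ref{lem:template} and~\ref{lem:flex}.

Together, $P^*$, $\cS[B]$, and the junctions $J^*_\ell$ form a system, and we claim that it is connected. Every block of $P^*$ meets some $J^*_\ell$ by step~3. The blocks of $\cS[B]$ meet the same external labels as in $\cS_0$. Any two external labels that are connected through $A$ in $\cS_0$ are connected through blocks of $P^*$, by~\eqref{eq:coarse} and the equality of keys. So the claim follows from the connectivity of $\cS_0$. Replacing each $J^*_\ell$ by edges with Lemma~\ref{lem:realize} gives the required solution $\cS'$.
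\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hc}]
We compute the families $\cF_x$ bottom-up. Every solution respects $V$. So by Lemmas~\ref{lem:realize} and~\ref{lem:dp}, the family at the root is non-empty if and only if $G$ is Hamiltonian. At every node, the numbers of plans, seeds, and keys are at most $n^{\cO(rs_0)}r^{\cO(r)}=n^{t^{\cO(1)}}$. This also bounds $|\cF_x|$. Each choice is processed in time $n^{\cO(t)}r^{\cO(1)}$, and the tree has $2n-1$ nodes.
\end{proof}

\section{Algorithm for Edge Dominating Set}\label{sec:eds}

The minimum size of an edge dominating set equals the minimum size of a maximal matching~\cite{YG}. In this section, a \emph{solution} is therefore a pair $(I,M)$, where $I$ is an independent set and $M$ is a perfect matching of $G-I$. We want to maximize $|I|$.

A \emph{partial solution} on $A\subseteq V(G)$ is a pair $(I,P)$, where $I\subseteq A$ is independent and $P$ is a matching of $G[A\setminus I]$. The vertices of $A\setminus I$ not covered by $P$ are \emph{free}. The restriction of a solution to $A$ consists of its independent vertices and matching edges inside $A$. A family $\cF_x$ of partial solutions on $V_x$ is \emph{representative} if for every solution there is a solution with an independent set of the same size, with the same restriction to $\overline{V_x}$, and whose restriction to $V_x$ lies in $\cF_x$. For a leaf $v$ we take $\{(\emptyset,\emptyset),(\{v\},\emptyset)\}$.

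At an inner node $x$ we define $A_1,A_2,A,B$ as before. Now a plan is a list of at most $r$ internal templates of $G[A_1,A_2]$ and a list of at most $r$ external templates of $G[A,B]$. We try all plans and all $(I_1,P_1)\in\cF_{x_1}$ and $(I_2,P_2)\in\cF_{x_2}$ for which $I=I_1\cup I_2$ is independent. For each choice we run the following steps, abandoning it upon failure.
\begin{enumerate}
\item Use Lemma~\ref{lem:assign} to assign the free vertices to the demands with error $2\eps$.
\item Find a perfect matching in the junction of every internal label. Add these matchings to $P_1\cup P_2$ and call the result $P$.
\item The \emph{key} consists of $|I|$, the set $N(I)\cap B$, and the external list. Store $(I,P)$ and the labels of its free vertices, unless an outcome with the same key is already stored.
\end{enumerate}

\begin{lemma}\label{lem:edsdp}
If $\cF_{x_1}$ and $\cF_{x_2}$ are representative, then so is the family $\cF_x$ of stored pairs.
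\end{lemma}
\begin{proof}
Take a solution, and let $(I_B,P_B)$ be its restriction to $B$. Applying representativity at $x_1$ and then at $x_2$, we may assume that its restrictions to $A_1$ and $A_2$ lie in $\cF_{x_1}$ and $\cF_{x_2}$. This changes neither $(I_B,P_B)$ nor the size of the independent set.

We apply the first part of Lemma~\ref{lem:structure} to the matching edges in $G[A_1,A_2]$ and to those in $G[A,B]$. Lemma~\ref{lem:template} turns the resulting junctions $J_\ell$ into a plan for which an assignment with error $\eps$ exists. So step~1 succeeds for this choice. Step~2 succeeds by Lemma~\ref{lem:template} and Hall's theorem.

Let $(I^*,P^*)$ be the pair stored under the resulting key. Then $|I^*|=|I|$, and $I^*\cup I_B$ is independent because $N(I^*)\cap B=N(I)\cap B$. For every external label $\ell$, the free vertices of $(I^*,P^*)$ with label $\ell$ have a perfect matching to the vertices of $J_\ell$ in $B$, again by Lemma~\ref{lem:template}. These matchings together with $P^*$ and $P_B$ form a perfect matching of $G-(I^*\cup I_B)$.
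\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eds}]
We compute the families bottom-up, assuming $n\ge2$. At the root there are no external labels, so every stored pair is a solution. By Lemma~\ref{lem:edsdp}, one of them maximizes $|I|$, and we return $(n-|I|)/2$. The set $N(I)\cap B$ is the complement in $B$ of a closed set. By Lemma~\ref{lem:closed}, the number of keys is therefore $n^{t^{\cO(1)}}$, and so is the running time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:forbidden}]
The algorithm of Oum and Seymour~\cite{OS} finds in polynomial time a decomposition tree of $G$ whose cuts have rank at most $3k+1$ over $\mathrm{GF}(2)$. Each cut is then covered by at most $2^{3k+1}$ bicliques of $G$.

Consider a triangular matching in a cut of $G-F$, and let $x_1y_1,\dots,x_my_m$ be those of its edges that lie in one fixed biclique. Then $x_iy_j\in F$ for all $i<j$. If $F$ contains no $K_{d,d}$, this forces $m<2d$. If $F$ is the set of monochromatic edges, then $m\le2$: otherwise $x_2,y_3,x_1,y_2$ would have the same color, so that $x_2y_2\in F$. In both cases the tree has bounded triangular width for $G-F$, and Theorems~\ref{thm:hc} and~\ref{thm:eds} apply.
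\end{proof}

\section{Lower bounds}\label{sec:lb}

\subsection{Basic tools}

A \emph{chain graph} is a bipartite graph in which the neighborhoods of the vertices on one side are nested. Every chain graph is an induced subgraph of a half graph. A bipartite graph is \emph{$c$-chained} if each side can be split into at most $c$ parts so that any two parts on opposite sides induce a chain graph.

An ordering of the vertices of a graph gives a decomposition tree whose cuts separate a prefix or a single vertex from the rest. Cuts of the second kind are chain graphs. We call the ordering \emph{$c$-chained} if all its cuts are.

\begin{lemma}\label{lem:tile}
Let $f$ be a cut measure and let $c$ be fixed.
\begin{enumerate}
\item If $f$ is bounded on matching graphs, then it is bounded on the cuts of graphs of maximum degree at most $c$.
\item If $f$ is bounded on anti-matchings, then it is bounded on the cuts of complements of such graphs.
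\item If $f$ is bounded on half graphs, then it is bounded on $c$-chained graphs.
\end{enumerate}
\end{lemma}
\begin{proof}
A graph of maximum degree $c$ can be colored with $c^2+1$ colors so that vertices with a common neighbor get different colors. In a cut, any two color classes on opposite sides then induce a graph of maximum degree at most one. Such a graph is an induced subgraph of a matching graph, and its bipartite complement is an induced subgraph of an anti-matching. All three claims now follow from monotonicity and subadditivity.
\end{proof}

The next lemma lets one reduction serve for both matching graphs and half graphs. Let $G$ be a graph with disjoint vertex sets $X_1,\dots,X_m,Y_1,\dots,Y_m$ of size at most $6$ each, and let $X=\bigcup_iX_i$ and $Y=\bigcup_iY_i$. We call $G$ \emph{local} if there are no edges between $X_i$ and $Y_j$ for $i\ne j$, and deleting all edges between $X$ and $Y$ leaves components with at most $24$ vertices. Let $G^*$ arise from $G$ by adding all edges between $X_i$ and $Y_j$ for all $j<i$.

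\begin{lemma}\label{lem:pad}
There is a constant $c$ such that every local graph $G$ has maximum degree at most $c$, and a $c$-chained ordering of $G^*$ can be computed in polynomial time. Moreover, if a matching between $X$ and $Y$ in $G^*$ covers equally many vertices of $X_i$ and $Y_i$ for every $i$, then it uses only edges of $G$.
\end{lemma}
\begin{proof}
The degree bound is clear. We order the vertices so that each of the small components is consecutive. A prefix cut splits at most one component, and we make each vertex of that component a part of its own. We number the vertices within each $X_i$ and each $Y_i$. On both sides of the cut, we group the other vertices of $X$ by their number, do the same for $Y$, and put all remaining vertices into one part.

A singleton part induces a chain graph with any other part. A part in $X$ and a part in $Y$ have at most one vertex per index, with adjacency for $j<i$ and non-adjacency for $j>i$, so they induce a chain graph too. All other pairs of parts on opposite sides have no edges between them.

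For the last claim, the covered vertices of $X_1$ can only be matched into $Y_1$, and they use up its covered vertices. We continue by induction.
\end{proof}

\subsection{Hamiltonian Cycle and Edge Dominating Set}

We reduce from satisfiability of formulas in which every clause has exactly three distinct variables and every variable occurs between one and four times. This problem is NP-hard~\cite{Tovey}.

\begin{lemma}\label{lem:hard1}
For some constant $c$, \HC\ and \EDS\ are NP-hard on graphs of maximum degree at most $c$, and on graphs given with a $c$-chained ordering.
\end{lemma}
\begin{proof}
For each problem we construct a local graph $G$ such that both $G$ and $G^*$ are equivalent to the given formula. The claim then follows from Lemma~\ref{lem:pad}.

\smallskip\noindent\emph{Hamiltonian Cycle.} Let $\Omega$ consist of the variables and of their occurrences in clauses. Let $\sigma$ be a permutation of $\Omega$ with one cycle through all variables and, for each clause, one cycle through its three occurrences. Let $\Omega_i$ consist of the $i$-th variable $v_i$ and its occurrences. We define a digraph $D_i$ on $\Omega_i$, exceptionally with loops. It has a loop at every element, arcs in both directions between $v_i$ and each occurrence, and an arc from each occurrence to every later occurrence of the same sign. So a cycle cover of $D_i$ consists of loops and at most one further cycle. That cycle passes through $v_i$ and occurrences of a single sign, and any non-empty set of occurrences of one sign is possible.

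The graph $G$ has a path $a^-a^\circ a^+$ for every $a\in\Omega$, and an edge $a^+\sigma(b)^-$ for every arc $(a,b)$ of every $D_i$. It is local with $X_i=\{a^+:a\in\Omega_i\}$ and $Y_i=\{\sigma(a)^-:a\in\Omega_i\}$.

A Hamiltonian cycle of $G^*$ contains all the paths and a perfect matching between $X$ and $Y$. By Lemma~\ref{lem:pad}, it lies in $G$. Hence the Hamiltonian cycles of both graphs correspond to the permutations $\kappa$ of $\Omega$ that are composed of cycle covers of the digraphs $D_i$ and for which $\sigma\circ\kappa$ is a single cycle.

Such a $\kappa$ moves an occurrence in every clause, since otherwise the cycle of this clause would survive. The moved occurrences of each variable have the same sign, so they define a satisfying assignment. Conversely, given a satisfying assignment, pick one true occurrence per clause. Let $\kappa$ cycle through each variable and its picked occurrences. Composing a permutation with a cycle whose elements lie in distinct cycles merges those cycles. So, variable by variable, each clause cycle is merged into the main cycle exactly once, and $\sigma\circ\kappa$ is a single cycle.

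\smallskip\noindent\emph{Edge Dominating Set.} Let there be $m$ clauses. For each occurrence $o$ and $b\in\{0,1\}$ we create an edge $u_o^bp_o^b$. For each variable we add all edges $u_o^0u_{o'}^1$, where $o,o'$ range over its occurrences, so that they form a biclique. Let $X_j$ consist of the six vertices $p_o^b$ of clause $j$, and let $Y_j$ consist of three new vertices. Two of them are adjacent to all of $X_j$. The third, $h_j$, is adjacent to those $p_o^b\in X_j$ for which the value $b$ makes $o$ true. Finally, we attach a pendant vertex to every vertex of $X\cup Y$. The resulting graph $G$ is local.

A maximal matching of $G$ or $G^*$ covers the $9m$ vertices of $X\cup Y$ because of the pendant vertices. It also covers a whole side of every biclique, which gives $3m$ further vertices. If it has at most $6m$ edges, it covers nothing else. Give each variable the value $b$ of its uncovered side. Then each $u_o^{1-b}$ is matched to $p_o^{1-b}$. The other three vertices of each $X_j$ are matched into $Y$, and all of $Y$ is matched into $X$. By Lemma~\ref{lem:pad}, the vertex $h_j$ is matched along an edge of $G$, so clause $j$ is satisfied.

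Conversely, a satisfying assignment gives a matching of exactly this form. It has $6m$ edges and is maximal in both $G$ and $G^*$.
\end{proof}

\subsection{Max Cut and Chromatic Number}

\begin{lemma}\label{lem:hard2}
For some constant $c$, \MC\ and \CN\ are NP-hard on graphs of maximum degree at most $c$, on complements of such graphs, and on graphs given with a $c$-chained ordering.
\end{lemma}
\begin{proof}
Hardness for bounded degree is classical~\cite{Yan,GJS}.

\smallskip\noindent\emph{Complements.} For \CN\ we use that partitioning a cubic graph into the minimum number of cliques is NP-hard~\cite{Cer}. For \MC\ we reduce from \textsc{Minimum Bisection} on a cubic graph $D$ with $n$ vertices~\cite{BCLS}. Let $D'$ arise by replacing each vertex by a $K_4$ and each edge by one edge between the corresponding cliques. A partition with sides of size $2n\pm d$, where $d\ge0$, that cuts $z$ edges of $D'$ cuts $4n^2-(d^2+z)$ edges of the complement of $D'$. It remains to show that the minimum of $d^2+z$ is the size of a minimum bisection of $D$.

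A bisection of $D$ gives a partition with $d=0$ and the same number of cut edges. Conversely, suppose that a partition splits $h$ cliques. Each of them contributes at least $3$ to $z$. Each side contains at most $n/2+d/4$ unsplit cliques. So we obtain a bisection of $D$ by moving at most $d/4$ unsplit cliques and placing the split ones suitably. It cuts at most $(z-3h)+3h+3d/4\le d^2+z$ edges.

\smallskip\noindent\emph{Chained orderings.} If the vertices of an interval graph are ordered by left endpoints, then every cut is a chain graph. So for \MC\ the claim follows from its NP-hardness on interval graphs~\cite{ABMR}.

For \CN\ we reduce from $k$-coloring of circular-arc graphs, with $k$ part of the input~\cite{GJMP}. We may assume that no arc is the whole circle. Fix a point that is not an endpoint of an arc. We may assume that exactly $k$ arcs contain it, as we can add tiny arcs around it. Cutting the circle at this point gives an interval graph in which these arcs become two cliques $a_1,\dots,a_k$ and $b_1,\dots,b_k$. The colorings of the original graph correspond to the colorings in which $a_i$ and $b_i$ agree for all $i$.

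We add a clique $z_1,\dots,z_k$ and make $z_i$ adjacent to $a_j$ and $b_j$ for all $j<i$. In a $k$-coloring, each of the three cliques uses all colors. So $z_i,a_i,b_i$ have the same color, by downward induction on $i$. Conversely, every coloring in which $a_i$ and $b_i$ agree for all $i$ extends to the new clique.

We order the new clique first, followed by the intervals by left endpoints. Splitting each side of a cut into the vertices $z_i$, the vertices $a_i$, the vertices $b_i$, and the rest shows that this ordering is $4$-chained.
\end{proof}

\subsection{The dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
All hardness claims follow by combining Lemma~\ref{lem:tile} with Lemmas~\ref{lem:hard1} and~\ref{lem:hard2}. For the algorithms, fix a bound on the $f$-width.

Suppose that $f$ is unbounded on matching graphs and on half graphs. By monotonicity, there is an $m$ such that no cut contains the matching graph or the half graph of order $m$ as an induced subgraph. Given a triangular matching in a cut, color each pair $i<j$ according to whether $x_jy_i$ is an edge. A monochromatic set of $m$ indices would induce one of the two excluded graphs. By Ramsey's theorem, the triangular width is therefore less than $4^m$, and Theorems~\ref{thm:hc} and~\ref{thm:eds} apply.

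Suppose that $f$ is also unbounded on anti-matchings. Then for some $m$, no cut contains any of the three graphs of order $m$. Ding et al.~\cite{DOOV} proved that a bipartite graph with sufficiently many distinct neighborhoods on one side, in terms of $m$, contains one of these three graphs as an induced subgraph. Hence all cuts have bounded rank, and a clique-width expression with boundedly many labels can be computed in polynomial time~\cite{OS}. On such expressions, \MC\ and \CN\ are polynomial-time solvable~\cite{FGLS14,KR}.
\end{proof}

\section{Conclusion}

We have determined all cut measures for which each of the four classical W[1]-hard problems on clique-width is XP. For \MC\ and \CN\ the boundary is bounded clique-width. For \HC\ and \EDS\ it lies strictly further out, at bounded triangular width.

The exponent of our algorithms is a polynomial in $t$ of large degree, and we did not try to optimize it. On multi-$k$-expressions the algorithms of~\cite{BCK} remain faster. Can time $n^{\cO(t)}$ be achieved for triangular width?

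As is common for mim-width and multi-clique-width, we assume that a decomposition is given. Can the two problems be solved in polynomial time on graphs of bounded triangular width without one?

Finally, the first part of Lemma~\ref{lem:structure} concerns arbitrary matchings and is not tied to either problem. It would be interesting to know which other problems about connected subgraphs of bounded degree have the same boundary of tractability.

\end{document}
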